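\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\M}{\mathcal M}
\newcommand{\RC}{\|(a_s)\|_{R\cap C}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Riesz--Coxeter products and Khinchin inequality]
{Riesz--Coxeter products and a direct proof of the operator
Khinchin inequality on Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of the theorem of Bo\.zejko, Gal and
M{\l}otkowski that Riesz--Coxeter products are positive definite and that
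Coxeter generators form a weak Sidon set and satisfy the operator Khinchin
inequality. The inequality is obtained for all real $p\geq2$ without
multiplier theory, without interpolation and without assuming the Rademacher
case. Its constant is improved to $\sqrt{\max\{2,p-1\}}$.
\end{abstract}

\maketitle

\section*{Introduction}

Positive definite functions have served as a source of Khinchin type
inequalities on free groups since the 1979 paper of Haagerup \cite{H79}.
His function $q^{|w|}$, where $|w|$ is the word length, was carried over to
all Coxeter groups in \cite{BJS}. Bo\.zejko and Speicher \cite[Section~5]{BS}
then treated the colour-length, which counts only the distinct letters of a
reduced word.

In \cite{BGM} Bo\.zejko, Gal and M{\l}otkowski studied the corresponding
multiparameter function $R_{\B q}$, the Riesz--Coxeter product. Their main
result (Theorems 6.2, 8.1 and 8.2 there) makes three assertions about an
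arbitrary Coxeter system $(W,S)$, each deduced from the preceding one.
\begin{itemize}
\item[(a)] $R_{\B q}$ is positive definite for $0\leq q_s\leq1$, and also
for negative $q_s$ in an explicit range.
\item[(b)] $S$ is a weak Sidon set with constant $2$.
\item[(c)] $S$ satisfies the operator Khinchin inequality in $L^p$, for
$2\leq p<\infty$, with constant $2A'\sqrt p$.
\end{itemize}
Here $A'$ is an absolute constant such that $A'\sqrt p$ is valid for
Rademacher functions. The case $p=2$ shows that $2A'\geq\sqrt2$.

Nearly all the difficulty lies in (c). In \cite{BGM} the functions supplied by
(b) are viewed as completely bounded multipliers of $L^p$, and a theorem of
Harcharras \cite{Har} reduces (c) to the Rademacher case. That case is the
inequality of Lust-Piquard \cite{LP}, and its constant is taken from
Buchholz \cite{Bu} for even $p$ and from Pisier \cite[Thm.~9.8.2]{P03} for
general $p$. The shortest route we know of in the literature keeps this
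reduction and uses the elementary proof of the Rademacher case by Mackey,
Jordan, Chen, Farrell and Tropp \cite{MJCFT}. Pisier's inequality for
$p$-orthogonal sums \cite{P00} applies to $S$ without any reduction, but it
concerns even $p$ and gives a constant of order $p$.

We show that the reduction can be dropped. Put
$x=\sum a_s\otimes\lambda(s)$. It is enough to compute the conditional
expectations of $x$ and $x^2$ onto the maximal parabolic subgroups, and to
apply one inequality between real numbers followed by H\"older's inequality.
Thus an arbitrary Coxeter group takes no more work than the Rademacher case
alone, and the constant drops to $\sqrt{\max\{2,p-1\}}\leq\sqrt p$.

The scheme of this argument is Stein's method of exchangeable pairs, in the
matrix form given in \cite{MJCFT} following Chatterjee. For Abelian $W$ our
proof is essentially the one of \cite{MJCFT}. Closely related chain rule
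estimates were found by Huang and Tropp \cite{HT} for classical Markov
processes and by Junge and Wang \cite[Prop.~3.7]{JW} for quantum Markov
semigroups, the latter by means of a Markov dilation (see also \cite{GJXZ}).
Our contribution is the observation that a parabolic subgroup can take the
place of the exchangeable pair, so that neither independence nor a dilation
is needed.

The note is arranged as follows.

In Section 1 we fix notation and state the one fact on Coxeter groups that
we use.

In Section 2 we prove (a) and (b). Their known proofs are already short. We
keep the idea of those proofs and only remove the case distinctions.

In Section 3 we prove (c), independently of Section 2. This is where the
simplification lies.

In Section 4 we show that the same computation gives the best scalar
constant valid for all Coxeter groups when $p\geq3$.

\section{Coxeter groups}

Throughout, $(W,S)$ is a Coxeter system, with $S$ of any cardinality. For
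$s\in S$ let $H_s$ be the subgroup generated by $S\smallsetminus\{s\}$, and
let $d_s=[W:H_s]$. All reduced words of an element $w$ use the same set of
letters $S_w$, its \emph{colour}, and
\begin{equation}\label{eq:colour}
s\in S_w\iff w\notin H_s;
\end{equation}
see \cite[Ch.~IV, \S1, Prop.~7 and its Cor.~1]{Bou}. In particular
$s\notin H_s$, so $d_s\geq2$.

For real numbers $\B q=(q_s)_{s\in S}$ the \emph{Riesz--Coxeter product} is
\[
R_{\B q}(w)=\prod_{s\in S_w}q_s .
\]

\section{Positive definite functions and weak Sidon sets}

A function $\varphi$ on $W$ is \emph{positive definite} if the matrix
$(\varphi(v^{-1}w))_{v,w\in F}$ is positive semidefinite for every finite
$F\subset W$. Below, $-1/(d_s-1)$ means $0$ when $d_s=\infty$.

\begin{theorem}\label{T:riesz}
If $-1/(d_s-1)\leq q_s\leq1$ for every $s\in S$, then $R_{\B q}$ is positive
definite.
\end{theorem}

\begin{proof}
Fix $F$ and put $T=\bigcup_{w\in F}S_w$. For $s\in T$ let $K_s$ be the matrix
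with $1$ on the diagonal and $q_s$ elsewhere, indexed by the $k_s\leq d_s$
left cosets of $H_s$ which meet $F$. Its eigenvalues are among $1-q_s$ and
$1+(k_s-1)q_s$, so $K_s\geq0$. By \eqref{eq:colour}, the map
$w\mapsto(wH_s)_{s\in T}$ is injective on $F$ and
\[
R_{\B q}(v^{-1}w)=\prod_{s\in T}K_s(vH_s,wH_s),\qquad v,w\in F.
\]
This is a principal submatrix of $\bigotimes_{s\in T}K_s\geq0$.
\end{proof}

The Sidon property now follows exactly as in \cite{BGM}. Recall that a
positive definite function $\varphi$ has norm $\varphi(e)$ in the
Fourier--Stieltjes algebra $B(W)$.

\begin{corollary}
Every $f\colon S\to[-1,1]$ is the restriction of a difference of two positive
definite Riesz--Coxeter products. This difference has norm at most $2$ in
$B(W)$.
\end{corollary}

\begin{proof}
Take $R_{\B q^+}-R_{\B q^-}$ with $q_s^\pm=\max\{\pm f(s),0\}$.
\end{proof}

\section{Operator Khinchin inequality}

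Let $\lambda$ be the left regular representation of $W$. Let $\M$ be the von
Neumann algebra on $\B C^n\otimes\ell^2W$ generated by the operators
$a\otimes\lambda(w)$, where $a\in M_n(\B C)$ and $w\in W$. We write $aw$ for
$a\otimes\lambda(w)$ and $a$ for $ae$. An element $y\in\M$ has a Fourier
series $\sum y_ww$, and $\tau(y)=\tr y_e$ is a finite trace. Put
$\|y\|_p=\tau(|y|^p)^{1/p}$; on matrices this is the Schatten norm. We use
H\"older's inequality $|\tau(yz)|\leq\|y\|_r\|z\|_{r'}$, where $1/r+1/r'=1$
(see \cite{FK}).

For a finitely supported family of matrices $(a_s)_{s\in S}$ put, as in
\cite{P03},\footnote{In the arXiv version of \cite{BGM} the square roots are
misprinted inside the sums.}
\[
\RC=\max\Bigl\{\Bigl\|\Bigl(\sum_s a_sa_s^*\Bigr)^{1/2}\Bigr\|_p,\
\Bigl\|\Bigl(\sum_s a_s^*a_s\Bigr)^{1/2}\Bigr\|_p\Bigr\}.
\]

The \emph{conditional expectation} $E\colon\M\to\M$ onto a subgroup $H$ erases
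the Fourier coefficients outside $H$. It is unital, positive and contractive,
because $Ey=\sum_CP_CyP_C$, where $C$ runs over the cosets $Hw$ and $P_C$
projects onto $\B C^n\otimes\ell^2C$. Moreover
\begin{equation}\label{eq:sym}
\tau(y\,Ez)=\sum_{h\in H}\tr(y_{h^{-1}}z_h)=\tau(z\,Ey).
\end{equation}

Let $x\in\M$ be self-adjoint. For a finite sum $F(u,v)=\sum_kg_k(u)h_k(v)$,
with $g_k,h_k\colon\B R\to\B R$ continuous, we set
\[
\Lambda[F]=\sum_k\tau\bigl(g_k(x)\,E(h_k(x))\bigr).
\]
By bilinearity this depends only on $F$, and by \eqref{eq:sym} it does not
change when $u$ and $v$ are interchanged. The next lemma is a variant of the
generalised Klein inequality (cf.~\cite[Prop.~3.5]{MJCFT}).

\begin{lemma}\label{L:pos}
If $F\geq0$ on $\B R^2$, then $\Lambda[F]\geq0$.
\end{lemma}

\begin{proof}
If $x$ has finite spectrum $\{t_i\}$, with spectral projections $e_i$, then
\[
\Lambda[F]=\sum_{i,j}F(t_i,t_j)\,\tau\bigl(e_iE(e_j)e_i\bigr)\geq0 .
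\]
By the spectral theorem every self-adjoint $x\in\M$ is a norm limit of such
elements, and $\Lambda[F]$ is norm continuous in $x$.
\end{proof}

\begin{proposition}\label{P:stein}
Let $x=\sum a_ss$ with all $a_s$ Hermitian, and let $V=\sum a_s^2$. If
continuous functions $f,g\colon\B R\to\B R$ satisfy
\begin{equation}\label{eq:fg}
\frac{f(u)-f(v)}{u-v}\leq\frac{g(u)+g(v)}2\qquad\text{for all }u\neq v,
\end{equation}
then $\tau(f(x)\,x)\leq\tau(g(x)\,V)$.
\end{proposition}

\begin{proof}
Fix $s$, take $H=H_s$ and put $b=x-a_ss$. For every generator $t\neq s$ we
have $t\in H$, while $s,st,ts\notin H$. Therefore
\[
Ex=b,\qquad E(x^2)=b^2+a_s^2 .
\]
Since $\tau(g(x)xb)=\tau(g(x)bx)$ and $(x-b)^2=a_s^2$, we get
\begin{align*}
\Lambda[(u-v)f(u)]&=\tau\bigl(f(x)(x-b)\bigr)=\tau\bigl(f(x)\,a_ss\bigr),\\
\Lambda[(u-v)^2g(u)]&=\tau\bigl(g(x)(x^2-2xb+b^2+a_s^2)\bigr)
=2\tau\bigl(g(x)\,a_s^2\bigr).
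\end{align*}
Multiply \eqref{eq:fg} by $(u-v)^2$ and apply $\Lambda$. By
Lemma~\ref{L:pos} and the symmetry of $\Lambda$,
\[
2\Lambda[(u-v)f(u)]\leq\Lambda[(u-v)^2g(u)].
\]
Thus $\tau(f(x)\,a_ss)\leq\tau(g(x)\,a_s^2)$, and we sum over $s$.
\end{proof}

Note that \eqref{eq:fg} holds with $g=f'$ whenever $f'$ is convex, since its
left hand side is the average of $f'$ between $u$ and $v$.

\begin{theorem}\label{T:khin}
Let $2\leq p<\infty$ and $c_p=\max\{2,p-1\}$. For every Coxeter system
$(W,S)$, every $n$ and every finitely supported family $a_s\in M_n(\B C)$,
\[
\RC\leq\Bigl\|\sum_{s\in S}a_s\otimes\lambda(s)\Bigr\|_p\leq\sqrt{c_p}\,\RC .
\]
\end{theorem}

\begin{proof}
Let $x=\sum a_ss\neq0$ and $r=p-2$; zeroth powers are read as $1$. The
functions $f(u)=u|u|^r$ and $g(u)=c_p|u|^r$ satisfy \eqref{eq:fg}. Indeed, if
$r\geq1$ then $g=f'$ is convex. If $r<1$ then $c_p=2$, and for $u>v$ the
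inequality \eqref{eq:fg} rearranges to $v|u|^r\leq u|v|^r$. This is clear when
$uv=0$, and otherwise it holds because $t/|t|^r$ is increasing.

If the $a_s$ are Hermitian, Proposition~\ref{P:stein} and H\"older's
inequality give
\[
\|x\|_p^p\leq c_p\,\tau\bigl(|x|^{p-2}V\bigr)
\leq c_p\,\|x\|_p^{p-2}\,\|V\|_{p/2},
\]
that is, $\|x\|_p\leq\sqrt{c_p}\,\|V^{1/2}\|_p$. For general $a_s$ apply this
to the Hermitian matrices
$\tilde a_s=\left(\begin{smallmatrix}0&a_s\\a_s^*&0\end{smallmatrix}\right)$.
As $\lambda(s)^*=\lambda(s)$, the corresponding operators are
\begin{equation}\label{eq:tilde}
\tilde x=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad
\tilde V=\begin{pmatrix}\sum a_sa_s^*&0\\0&\sum a_s^*a_s\end{pmatrix}.
\end{equation}
Hence $\|\tilde x\|_p^p=2\|x\|_p^p$ and $\|\tilde V^{1/2}\|_p^p\leq2\RC^p$,
which proves the upper bound.

For the lower bound let $U=\sum a_s^*a_s$. This is the Fourier coefficient of
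$x^*x$ at $e$, so by H\"older's inequality
\[
\|U\|_{p/2}^{p/2}=\tau\bigl(U^{p/2-1}x^*x\bigr)
\leq\|U\|_{p/2}^{p/2-1}\,\|x\|_p^2 .
\]
Thus $\|U^{1/2}\|_p\leq\|x\|_p$. Replacing $x$ by $x^*$ gives the same bound
for $\sum a_sa_s^*$.
\end{proof}

\begin{remark}
This section uses only that $S$ consists of involutions, none of which lies
in the subgroup generated by the others. The link with Section 2 is that, if
$E_s$ is the expectation onto $H_s$, then $\sum_s(\mathrm{id}-E_s)$ multiplies
$\lambda(w)$ by the colour-length $\#S_w$. So it is the negative generator of
the semigroup of multipliers $R_{\B q}$ with all $q_s=e^{-t}$.
\end{remark}

\section{Remarks on the best constant}

Let $\gamma$ be a standard real Gaussian variable. For Rademacher functions,
scalar coefficients and $p\geq2$, the best constant in the upper Khinchin
inequality is $(\B E|\gamma|^p)^{1/p}$; see Haagerup \cite{H81}.
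Proposition~\ref{P:stein} and the usual Gaussian interpolation show that for
$p\geq3$ no Coxeter group needs a larger one.

\begin{corollary}\label{C:gauss}
If $p\geq3$ and $a_s\in\B C$ is a finitely supported family, then
\[
\Bigl\|\sum_{s\in S}a_s\lambda(s)\Bigr\|_p
\leq(\B E|\gamma|^p)^{1/p}\Bigl(\sum_{s\in S}|a_s|^2\Bigr)^{1/2}.
\]
\end{corollary}

\begin{proof}
Assume $\sum|a_s|^2=1$, so that $\tilde V$ in \eqref{eq:tilde} is the
$2\times2$ identity matrix. For $0\leq\theta\leq\pi/2$ put
\[
\Phi(u)=|u|^p,\qquad y=\tilde x\cos\theta+\gamma\sin\theta,\qquad
\psi(\theta)=\B E\,\tau(\Phi(y)).
\]
The trace is an integral against the spectral distribution of $\tilde x$,
which has compact support. So we may differentiate in $\theta$ and integrate
by parts in $\gamma$, obtaining
\[
\psi'(\theta)=\sin\theta\;\B E\Bigl[\cos\theta\,\tau\bigl(\Phi''(y)\bigr)
-\tau\bigl(\Phi'(y)\,\tilde x\bigr)\Bigr].
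\]
For fixed $\gamma$ the function $f(u)=\Phi'(u\cos\theta+\gamma\sin\theta)$ has
a convex derivative. By Proposition~\ref{P:stein} with $g=f'$, the bracket is
nonnegative. Therefore
$2\|x\|_p^p=\psi(0)\leq\psi(\pi/2)=2\,\B E|\gamma|^p$.
\end{proof}

\begin{problem}
Does Corollary~\ref{C:gauss} hold for $2<p<3$? For even $p$, does
Theorem~\ref{T:khin} hold with the constant $(\B E|\gamma|^p)^{1/p}$, as it
does for Rademacher functions \cite{Bu}?
\end{problem}

\end{document}
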